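# When does symmetrization commute with the Calderón–Lozanovskiĭ construction?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolwicz, Leśnik and Maligranda proved that $\rho(E,F)^{(*)}=\rho(E^{(*)},F^{(*)})$ if a dual Hardy operator is bounded on both $E$ and $F$. We replace this hypothesis by a strictly weaker one, which is also necessary when the spaces have the Fatou property and are $p$-convex for some $p>0$. For such spaces, commutation for a single quasi-power function $\rho$ implies commutation for all $\rho$. Counterexamples show that none of the three assumptions (Fatou, convexity, quasi-power) can be removed. We also give explicit criteria for Lorentz and Orlicz–Lorentz spaces, and we remove most of the hypotheses of the corresponding theorem on pointwise multipliers.

## 1. Introduction

### Setting

Let $I=(0,l)$, where $l\in\{1,\infty\}$, with Lebesgue measure $m$. A *space* is a quasi-Banach ideal space on $I$ containing a strictly positive function. A *decreasing* function is finite, nonnegative, nonincreasing and defined at every point of $I$. We write $B_E$ for the closed unit ball of $E$ and $B_E^\downarrow$ for its decreasing elements. Equality of spaces includes equivalence of quasi-norms.

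The *symmetrization* $E^{(*)}$ is defined by $\|x\|_{E^{(*)}}=\|x^*\|_E$, where $x^*$ is the nonincreasing rearrangement. Put $D_2u(t)=u(t/2)$. We call $E$ *admissible* if $E^{(*)}\ne\{0\}$ and $\|D_2u\|_E\le A_E\|u\|_E$ for all decreasing $u$. This holds exactly when $E^{(*)}$ is a nonzero quasi-normed space [12, Corollary 1].

We call $E$ *regular* if it has the Fatou property and is $p$-convex for some $p>0$, that is,
$$\Big\|\Big(\sum|f_i|^p\Big)^{1/p}\Big\|_E\le \Gamma\Big(\sum\|f_i\|_E^p\Big)^{1/p}.$$
Every Banach space with the Fatou property is regular.

Let $\mathcal P$ be the set of functions $\rho:(0,\infty)^2\to(0,\infty)$ that are nondecreasing in each variable and homogeneous of degree one. Such functions are continuous. We do not need concavity. The Calderón–Lozanovskiĭ space is given by
$$\|x\|_{\rho(E,F)}=\inf\{\lambda:\ |x|\le\lambda\rho(f,g)\text{ a.e.},\ 0<f\in B_E,\ 0<g\in B_F\}.$$
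Requiring $f,g>0$ changes the usual quasi-norm by at most a constant factor. The function $\rho$ is *quasi-power* if for every $R$ there is $K$ such that
$$\rho(Ka,b)\ge R\rho(a,b),\qquad \rho(a,Kb)\ge R\rho(a,b)\qquad(a,b>0).\tag{1}$$
The basic example is $a^{1-\theta}b^\theta$ with $0<\theta<1$.

As usual, $\|x\|_{E\odot F}=\inf\{\|f\|_E\|g\|_F:x=fg\}$, $\|x\|_{M(E,F)}=\sup_{f\in B_E}\|xf\|_F$ and $E'=M(E,L^1)$. We study the identities
$$\rho(E,F)^{(*)}=\rho(E^{(*)},F^{(*)}),\tag{$C_\rho$}$$
$$M(E,F)^{(*)}=M(E^{(*)},F^{(*)}).\tag{M}$$

### Previous results

Let $H_r^*f(t)=(\int_t^l|f(s)|^r\,ds/s)^{1/r}$ and $H^*=H_1^*$. Extending results on Calderón products [11] and Köthe duals [6], Kolwicz, Leśnik and Maligranda proved the following.

* **[12, Theorem 1].** If $E,F$ are admissible and some $H_r^*$ is bounded on both, then $(C_\rho)$ holds for concave $\rho$.
* **[12, Theorem 3].** Identity (M) holds under all of the following assumptions:
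  * $E,F$ are admissible Banach spaces, and $F$ has the Fatou property;
  * $E^{(*)},F^{(*)}$ are normable, and $(F')^{(*)}$, $((E\odot F')')^{(*)}$ are nonzero;
  * $H^*$ is bounded on $F$ and on $E\odot F'$;
  * for some $r$, the operator $H_r^*$ is bounded on $E$ and $F'$, and $u\mapsto(\frac1t\int_0^tu^r)^{1/r}$ is bounded on their decreasing elements.

These are the strongest general results on the two identities that I know of, and they give only sufficient conditions. Real interpolation of decreasing functions and of Lorentz spaces was studied by Cerdà and Martín [2, 3]. The later work of Kiwerski and Tomaszewski concerns Cesàro and Tandori spaces [9], and Calderón–Lozanovskiĭ spaces built over one symmetric space [10].

### New results

**Definition.** The pair $(E,F)$ is *aligned* if there is $C\ge1$ with the following property. For all $f\in B_E$ and $g\in B_F$ there are strictly positive $u\in CB_E^\downarrow$ and $v\in CB_F^\downarrow$ such that
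$$m\{s\in(0,t):\ |f(s)|\le u(t),\ |g(s)|\le v(t)\}>0\qquad\text{for every }t\in I.\tag{2}$$

**Theorem 1.** *Let $E,F$ be admissible, and consider the statements:*

*(a) $(E,F)$ is aligned;*

*(b) $(C_\rho)$ holds for all $\rho\in\mathcal P$, with constants independent of $\rho$;*

*(c) $(E\odot F)^{(*)}=E^{(*)}\odot F^{(*)}$;*

*(d) $(C_\rho)$ holds for one quasi-power $\rho$.*

*Then (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). If $E,F$ are regular, all four statements are equivalent.*

Applying (b) to $\rho(a,b)=a+b/\tau$ gives $K(\tau,x;E^{(*)},F^{(*)})\approx K(\tau,x^*;E,F)$ uniformly in $\tau$. So, for regular admissible spaces, commutation with one Calderón product implies commutation with every real $K$-method.

The hypotheses of the implication (d)$\Rightarrow$(a) cannot be dropped.

**Theorem 2.** *(i) If $\rho\in\mathcal P$ is not quasi-power, there is a pair of admissible Banach spaces with the Fatou property that satisfies $(C_\rho)$ and is not aligned.*

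*(ii) For $E=L^1(0,1)$ there is an admissible $F$ such that (c) holds but $(E+F)^{(*)}\neq E^{(*)}+F^{(*)}$. One can take $F$ to be a Banach space. Alternatively, one can take $F$ to have the Fatou property.*

Next we identify the operator that should replace $H_r^*$. For $0<\lambda<1$ let
$$Q_\lambda f(t)=\sup_{t\le\tau<l}\,(f\chi_{(0,\tau)})^*(\lambda\tau).$$
This is a version of the local maximal function of John and Strömberg [14].

**Theorem 3.** *Let $E,F$ be admissible.*

*(i) If $E$ is symmetric, or some $H_r^*$ is bounded on $E$, then every $Q_\lambda$ is bounded on $E$.*

*(ii) If $Q_\lambda$ is bounded on $E$, $Q_\mu$ is bounded on $F$, and $\lambda+\mu<1$, then $(E,F)$ is aligned.*

*(iii) If $F$ is regular, then $(L^1\odot F)^{(*)}=L^1\odot F^{(*)}$ if and only if some $Q_\mu$ is bounded on $F$.*

Thus Theorem 1 contains [12, Theorem 1]. Moreover, for regular admissible $F$, boundedness of some $Q_\mu$ is exactly the condition under which the conclusion of that theorem holds for every $E$ it allows.

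For Lorentz-type spaces the criterion is explicit. Let $\|f\|_{L^p(w)}=\|fw\|_p$, where $w>0$. By a *weighted Orlicz space* we mean $L_\Phi(w\,dt)$ with the Luxemburg quasi-norm. Here $\Phi$ is an increasing homeomorphism of $[0,\infty)$ such that $\Phi(2a)\le C\Phi(a)$ and $\Phi(a^{1/p})$ is convex for some $p>0$. This class includes all $L^p(w)$ with $p<\infty$. Put $\phi_E(t)=\|\chi_{(0,t)}\|_E$.

**Theorem 4.** *Let $E,F$ be admissible, each a weighted Orlicz space or a weighted $L^\infty$ space. Then (a)–(d) are equivalent to*
$$\phi_E(t)\phi_F(t)\le C\phi_{E\odot F}(t)\qquad(t\in I).\tag{3}$$
*If $E=L_{\Phi_0}(w_0\,dt)$, $F=L_{\Phi_1}(w_1\,dt)$ and $W_i(t)=\int_0^tw_i$, they are also equivalent to*
$$\inf_{t\in I}\int_0^t\min\Big(\frac{w_0(s)}{W_0(t)},\frac{w_1(s)}{W_1(t)}\Big)\,ds>0.\tag{4}$$

For example, let $I=(0,1)$, $\ell(t)=\log(e/t)$, $0<p,q<\infty$, and
$$E=L^p(t^{-1/p}\ell^{-a}),\qquad F=L^q(t^{-1/q}\ell^{-b}),\qquad a>1/p,\quad b>1/q.$$
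Both sides of (3) are comparable to $\ell^{1/p+1/q-a-b}$, so every $(C_\rho)$ holds. On the other hand, (3) fails for $(L^1,E)$, since it would read $t\ell^{1/p-a}\lesssim t\ell^{-a}$. It fails likewise for $(L^1,F)$. By Theorem 3, no $H_r^*$ is bounded on either space. So Theorem 1 is strictly stronger than [12, Theorem 1].

Finally, say that a space $Z$ has *property (D)* if
$$\|x\|_{Z'}\le C\sup_{h\in B_Z^\downarrow}\int_I xh\qquad\text{for all decreasing }x.$$
This holds if $Z$ is symmetric, by the Hardy–Littlewood inequality. It also holds if $H^*$ is bounded on $Z$, because $\int x|f|\le\int xH^*f$ for decreasing $x$, as in [12, Theorem 2].

**Theorem 5.** *Let $E,F$ be admissible.*

*(i) Let $F$ be a Banach space with the Fatou property. Assume that some $Q_\lambda$ is bounded on $E$, or that $(E,F')$ is aligned. If $E\odot F'$ has (D), then (M) holds. The converse is true whenever $F'$ has (D).*

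*(ii) Let $E,F$ be regular, with $F=E\odot M(E,F)$. Then (M) and $F^{(*)}=E^{(*)}\odot M(E^{(*)},F^{(*)})$ both hold if and only if $(E,M(E,F))$ is aligned.*

By (i), only two of the six operator bounds in [12, Theorem 3] are needed: $H_r^*$ on $E$ and $H^*$ on $E\odot F'$. The normability assumptions and the two extra nontriviality assumptions are unnecessary, and $E$ may be quasi-Banach. Part (ii) gives a necessary and sufficient condition in the setting of [12, Corollary 3]. We do not characterize (M) for completely arbitrary pairs.

Theorem 1 is analogous to the role of BMO-regularity in the interpolation of Hardy-type spaces, due to Kalton [5] (see also Rutsky [13]). Its proof uses an iteration in the spirit of Rubio de Francia's algorithm, followed by a counting argument. Standard facts on rearrangements are in [1].

## 2. Reduction to decreasing functions

Let $E$ be admissible. Then $0<\phi_E(t)<\infty$ on $I$, and
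$$u(t)\le1/\phi_E(t)\qquad(u\in B_E^\downarrow,\ t\in I).\tag{5}$$
There is a strictly positive $e_E\in B_E^\downarrow$: take $\sum c_n\chi_{(0,t_n)}$ with $t_n\uparrow l$ and sufficiently small $c_n>0$. Since we may add $e_E$ and $e_F$, strict positivity in the definition of alignment need not be checked for admissible spaces.

We write $\kappa$ for a common quasi-triangle constant of $E$ and $F$, and $A=\max(A_E,A_F)$.

We will use the following fact. For measurable $\psi\ge0$,
$$\underline\psi(t):=\operatorname*{ess\,inf}_{(0,t)}\psi\le\psi(t)\quad\text{for a.e. }t.\tag{6}$$
Indeed, for rational $c,\tau$ with $\underline\psi(\tau)>c$, the set $\{s<\tau:\psi(s)\le c\}$ is null. Outside these sets we have $\psi(s)\ge\underline\psi(s+)$, and $\underline\psi$ has only countably many jumps.

For decreasing $h$, let $[h]_\rho$ be the infimum of those $\lambda$ for which $h\le\lambda\rho(u,v)$ everywhere on $I$, for some strictly positive $u\in B_E^\downarrow$ and $v\in B_F^\downarrow$. Put $[x^*]_\rho=\infty$ if $x^*$ is not finite.

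**Lemma 6.** *If $E,F$ are admissible, then*
$$A^{-1}[x^*]_\rho\le\|x\|_{\rho(E^{(*)},F^{(*)})}\le A^2[x^*]_\rho .$$
*Consequently, $(C_\rho)$ is equivalent to*
$$[h]_\rho\le C\|h\|_{\rho(E,F)}\qquad\text{for all decreasing }h.\tag{7}$$

*Proof.* Suppose $|x|\le\lambda\rho(f,g)$ with $f,g>0$, $f^*\in B_E$ and $g^*\in B_F$. Outside a set of measure at most $t$ we have $f\le f^*(t/2)$ and $g\le g^*(t/2)$. Hence $x^*\le\lambda\rho(D_2f^*,D_2g^*)$, which gives the first inequality.

For the second, put
$$d(a)=m\{|x|\ge a\},\qquad \sigma(s)=\min\{s,\tfrac12d(|x(s)|)\}.$$
The set $\{s:d(|x(s)|)\le\tau\}$ is empty or an increasing union of sets $\{|x|\ge a_n\}$ with $d(a_n)\le\tau$. So its measure is at most $\tau$. Thus $\sigma(s)\in I$ a.e., and $m\{\sigma\le t\}\le3t$.

Since $\sigma(s)<d(|x(s)|)$ a.e., we have $|x|\le x^*\circ\sigma$ a.e. For decreasing $u$, the inclusion $\{u\circ\sigma>u(t)\}\subset\{\sigma<t\}$ gives $(u\circ\sigma)^*(t)\le u(t/3)$. Hence $\|u\circ\sigma\|_{E^{(*)}}\le A^2\|u\|_E$, and likewise in $F$. Now $x^*\le\lambda\rho(u,v)$ implies $|x|\le\lambda\rho(u\circ\sigma,v\circ\sigma)$, which proves the second inequality.

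The last assertion follows because $\|h\|_{\rho(E,F)}\le[h]_\rho$, while $h^*=h$ a.e. and $h\le D_2h^*$ everywhere. ∎

## 3. Proof of Theorem 1

**(a)$\Rightarrow$(b).** Let $h$ be decreasing, with $h\le\lambda\rho(f,g)$ a.e., $0<f\in B_E$ and $0<g\in B_F$. Take $u,v$ as in (2). For each $t$, almost every point $s$ of the set in (2) satisfies
$$h(t)\le h(s)\le\lambda\rho(f(s),g(s))\le\lambda\rho(u(t),v(t)).\tag{8}$$
So (7) holds with the alignment constant.

**(b)$\Rightarrow$(c)$\Rightarrow$(d).** For $\rho(a,b)=\sqrt{ab}$ we have $\|x\|_{E\odot F}\approx\||x|^{1/2}\|_{\rho(E,F)}^2$, and similarly for the symmetrizations. Hence (c) is equivalent to $(C_\rho)$ for this $\rho$.

**(d)$\Rightarrow$(a), for regular $E,F$.** Fix $f\in B_E$ and $g\in B_F$.

*Step 1: iteration.* We construct strictly positive $u_n\in B_E^\downarrow$ and $v_n\in B_F^\downarrow$, starting from $u_0=e_E$ and $v_0=e_F$. Given $u_n,v_n$, set
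$$P_n=\rho(u_n,v_n),\qquad h_n(t)=\operatorname*{ess\,inf}_{(0,t)}\rho(|f|+u_n,|g|+v_n).$$
The function $h_n$ is decreasing and $h_n\ge P_n$. By (6), $\|h_n\|_{\rho(E,F)}\le2\kappa$. So (7) provides $u_{n+1},v_{n+1}$ such that
$$P_n\le h_n\le LP_{n+1}\quad\text{everywhere on }I,$$
where $L\ge1$ depends only on $E,F,\rho$. Choose $K$ in (1) for $R=8L^2$.

*Step 2: at each point, half of the iterates work.* Fix $t\in I$. By (5),
$$\prod_{n=0}^{N-1}\frac{h_n(t)}{P_n(t)}\le L^N\frac{P_N(t)}{P_0(t)}\le L^N\,\frac{\rho(1/\phi_E(t),1/\phi_F(t))}{P_0(t)}\le(2L)^N$$
for all $N\ge N(t)$. Every factor on the left is at least $1$. Therefore at least $N/2$ of the indices $n<N$ satisfy $h_n(t)\le4L^2P_n(t)$.

For such an $n$, there is a set of $s\in(0,t)$ of positive measure on which
$$\rho\big(|f(s)|+u_n(s),\,|g(s)|+v_n(s)\big)<8L^2P_n(t).$$
If $|f(s)|>Ku_n(t)$, the left side is at least $\rho(Ku_n(t),v_n(t))\ge8L^2P_n(t)$, which is impossible. The same argument applies to $g$. Hence
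$$m\{s<t:\ |f(s)|\le Ku_n(t),\ |g(s)|\le Kv_n(t)\}>0.\tag{9}$$

*Step 3: averaging.* Let $p$ be the smaller of the two convexity exponents, and put
$$U_N=\Big(\frac1N\sum_{n<N}u_n^p\Big)^{1/p},\qquad V_N=\Big(\frac1N\sum_{n<N}v_n^p\Big)^{1/p}.$$
Power means increase with the exponent, so $\|U_N\|_E,\|V_N\|_F\le\Gamma$, the larger of the two convexity constants.

At most $N/5$ indices $n<N$ satisfy $u_n(t)>5^{1/p}U_N(t)$, and at most $N/5$ satisfy $v_n(t)>5^{1/p}V_N(t)$. Since $2/5<1/2$, some index satisfying (9) is of neither kind. Thus, for $N\ge N(t)$,
$$m\{s<t:\ |f(s)|\le5^{1/p}KU_N(t),\ |g(s)|\le5^{1/p}KV_N(t)\}>0.\tag{10}$$

*Step 4: the limit.* The functions $U_N$ and $V_N$ are decreasing and are bounded by $1/\phi_E$ and $1/\phi_F$ respectively. By Helly's selection theorem, along a subsequence they converge at every point of $I$ to decreasing functions $U,V$. The Fatou property gives $\|U\|_E,\|V\|_F\le\Gamma$. Put
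$$u=5^{1/p}K(U+e_E),\qquad v=5^{1/p}K(V+e_F).$$
For fixed $t$ and large $N$ in the subsequence, $U_N(t)\le U(t)+e_E(t)$ and $V_N(t)\le V(t)+e_F(t)$. So (10) implies (2). The quasi-norms of $u$ and $v$ are at most $5^{1/p}K\kappa(\Gamma+1)$, which does not depend on $f,g$. ∎

## 4. Proof of Theorem 2

### Part (i)

Suppose (1) fails for some $R>1$. After possibly exchanging the variables, $\rho(\cdot,1)$ varies by a factor of at most $R$ on intervals $[a,Ka]$ with $K$ arbitrarily large. Passing to subintervals, we obtain pairwise disjoint intervals $[a_n,n^2a_n]$, $n\ge2$, with this property, all contained in $(0,1)$ or all contained in $(1,\infty)$. Put $\gamma=1$ in the first case and $\gamma=-1$ in the second.

The sets $J_n=\{t:a_n<t^\gamma<na_n\}$ are disjoint intervals of the form $(t_n/n,t_n)\subset(0,1)$. Let $k=n$ on $J_n$ and $k=1$ elsewhere. With $\alpha(t)=t^{\gamma-2}$ and $\beta(t)=t^{-2}$, homogeneity gives
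$$\rho(k\alpha,\beta)\le R\rho(\alpha,\beta).$$

Choose a measurable $S\subset I$ such that both $S$ and its complement meet every subinterval of $I$ in positive measure. Define
$$(f,g)=(k\alpha,\beta)\ \text{ on }S,\qquad (f,g)=(\alpha,k\beta)\ \text{ off }S,$$
and let $E=L^\infty(1/f)$ and $F=L^\infty(1/g)$.

If a decreasing function is bounded by a continuous function a.e. on $S$, or a.e. off $S$, then it is bounded by that function everywhere: approach each point from the left. So for decreasing $u$ we have $\|u\|_E=\sup u/\alpha$ and $\|u\|_F=\sup u/\beta$. In particular, $E$ and $F$ are admissible. For the same reason, a decreasing $h$ with $h\le\rho(f,g)$ a.e. satisfies $h\le R\rho(\alpha,\beta)$ everywhere. This proves (7), and hence $(C_\rho)$.

Alignment with constant $C$ would give a point $s<t_n$ with $f(s)g(s)\le C^2\alpha(t_n)\beta(t_n)$. But for all $s<t_n$,
$$f(s)g(s)=k(s)s^{\gamma-4}\ge n\,t_n^{\gamma-4}=n\,\alpha(t_n)\beta(t_n).$$
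This is a contradiction for $n>C^2$.

### Part (ii)

Let $Y$ be a quasi-Banach ideal space of sequences $(y_k)_{k\ge1}$ that contains the unit vectors and has the following properties.

* **(Y1)** $\|y\|_\infty\le\|y\|_Y$, the functional $\|\cdot\|_Y^{1/2}$ is subadditive, and both shifts have norm at most $1$.
* **(Y2)** $\liminf_k|y_k|=0$ for every $y\in Y$.
* **(Y3)** Every $0\le a\in\ell^1$ can be written as $a=by$ with $b,y\ge0$, $\|b\|_1\le C\|a\|_1$ and $\|y\|_Y\le C$.

The space $c_0$ has these properties. An example with the Fatou property is constructed below.

Let $T_k=(2^{-k},2^{-k}+4^{-k})$ and $T=\bigcup_{k\ge1} T_k$. Define $F$ on $(0,1)$ by
$$\|g\|_F=\|tg(t)\|_\infty+\big\|(2^{-k}\|g\chi_{T_k}\|_\infty)_k\big\|_Y.$$
This is a Banach space if $Y=c_0$, and it has the Fatou property if $Y$ does. For decreasing $v$ and $z_k=2^{-k}v(2^{-k}+)$ we have
$$\|z\|_Y\le\|v\|_F\le3\|z\|_Y.\tag{11}$$
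So $F$ is admissible, by (Y1).

*The sum does not commute.* We have $\chi_T/t\in L^1$ and $\chi_{I\setminus T}/t\in F$, so $1/t\in(L^1+F)^{(*)}$. If $1/t$ belonged to $L^1+F^{(*)}$, Lemma 6 would give decreasing $u\in L^1$ and $v\in F$ with $1/t\le u+v$. Since $tu(t)\to0$ as $t\to0$, we would get $\liminf z_k\ge1$. This contradicts (11) and (Y2).

*The product commutes.* Let $h$ be decreasing with $\|h\|_{L^1\odot F}\le1$. Then $\int_0^1th(t)\,dt\le1$, so $a_k=4^{-k}h(2^{-k})$ satisfies $\|a\|_1\le3$. Write $a=by$ as in (Y3), and put
$$u=\sum_k2^kb_k\chi_{(0,2^{1-k})},\qquad v=\sum_k2^ky_k\chi_{(0,2^{1-k})}.$$
On $[2^{-k},2^{1-k})$ we have $h\le4^ka_k\le uv$. Also $\|u\|_1=2\|b\|_1$. The sequence associated with $v$ in (11) is $z_j=\sum_{i=0}^{j-1}2^{-i}y_{j-i}$, so (Y1) gives $\|v\|_F\lesssim\|y\|_Y$. After adding $e_E$ and $e_F$, this proves (7) for $\rho=\sqrt{ab}$, and hence (c).

*A space $Y$ with the Fatou property.* We use covering numbers, in the spirit of Kalton's lattices that are not $p$-convex for any $p$ [4].

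Let $q_1,q_2,\dots$ be the squares of the primes, so that $\sum1/q_i<1/2$. Let $\mathcal S$ consist of the subsets of $\mathbb N$ that omit at least one residue class modulo each $q_i$. For finitely supported $y$ put
$$\|y\|_Y^{1/2}=\inf\Big\{\sum_jc_j^{1/2}:\ |y|\le\sum_jc_j\chi_{S_j},\ c_j\ge0,\ S_j\in\mathcal S\Big\},$$
where the sums are finite. In general put $\|y\|_Y=\sup_N\|y\chi_{[1,N]}\|_Y$.

The family $\mathcal S$ contains the singletons and is closed under shifts and under passing to subsets. So (Y1) holds. The functional is continuous on each $\mathbb R^N$. Hence $Y$ has the Fatou property and, in particular, is complete.

If (Y2) failed, the constant sequence $\mathbf 1$ would lie in $Y$, say with $\|\mathbf 1\|_Y^{1/2}<C$. Take an integer $J>C^2$ and let $N=q_1\cdots q_J$. Choose a covering $\chi_{[1,N]}\le\sum c_j\chi_{S_j}$ with $c_1\ge c_2\ge\cdots$ and $\sum c_j^{1/2}\le C$. For $j>J$ we have $c_j^{1/2}\le C/J$, so $\sum_{j>J}c_j\le C^2/J<1$. Thus $S_1,\dots,S_J$ cover $[1,N]$. But the Chinese remainder theorem gives $k\in[1,N]$ that lies, for every $j\le J$, in a class modulo $q_j$ omitted by $S_j$. This is a contradiction.

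To prove (Y3), delete from $\mathbb N$ a uniformly random class modulo each $q_i$. Each integer is deleted with probability less than $1/2$. So for $0\le a\in\ell^1$ there is $S\in\mathcal S$ with $\sum_{k\notin S}a_k\le\frac12\|a\|_1$. Iterating, we find disjoint $S_0,S_1,\ldots\in\mathcal S$ that cover the support of $a$ and satisfy $\sum_{k\in S_j}a_k\le2^{-j}\|a\|_1$. Take $y=\sum_j(2/3)^j\chi_{S_j}$, and let $b=a/y$ on the support of $a$ and $b=0$ elsewhere. Then $\|y\|_Y^{1/2}\le\sum_j(2/3)^{j/2}$ and $\|b\|_1\le4\|a\|_1$. ∎

## 5. Proof of Theorem 3

If $a=(f\chi_{(0,\tau)})^*(\lambda\tau)$, then
$$m\{s<\tau:|f(s)|>a\}\le\lambda\tau\le m\{s<\tau:|f(s)|\ge a\}.\tag{12}$$

**(i)** Clearly $Q_\lambda f(t)\le f^*(\lambda t)$, which settles the symmetric case. By (12), $|f|\ge a$ on a subset of $(\lambda\tau/2,\tau)$ of measure at least $\lambda\tau/2$. Therefore $H_r^*f(\lambda\tau/2)^r\ge\lambda a^r/2$, and so
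$$Q_\lambda f(t)\le(2/\lambda)^{1/r}H_r^*f(\lambda t/2).$$
Since $H_r^*f$ is decreasing, admissibility finishes the proof.

**(ii)** Take $u=Q_\lambda f$ and $v=Q_\mu g$. These functions are decreasing. By (12), the set in (2) has measure at least $(1-\lambda-\mu)t$.

**(iii)** Sufficiency follows from (i), (ii) and Theorem 1. Conversely, suppose that the product identity holds. By Theorem 1, $(L^1,F)$ is aligned, with constant $C$ say. Put $\delta=1/(8C)$ and $\mu=1-\delta$.

Fix $g\in B_F$ and let $q(\tau)=(g\chi_{(0,\tau)})^*(\mu\tau)$. This function is bounded on each dyadic interval $\Delta_k=[2^k,2^{k+1})\subset I$. Choose $\tau_k\in\Delta_k$ with $q(\tau_k)\ge\frac12\sup_{\Delta_k}q$. Then
$$Q_\mu g\le2D_2\Big(\sup_kq(\tau_k)\chi_{(0,\tau_k)}\Big).$$
By admissibility and the Fatou property, it suffices to bound $\|\max_{k\in J}q(\tau_k)\chi_{(0,\tau_k)}\|_F$ uniformly over finite sets $J$.

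Call $G\subset J$ *covered* if some $v_G\in CB_F^\downarrow$ satisfies $v_G(\tau_k)\ge q(\tau_k)$ for all $k\in G$. We claim that every probability vector $(\pi_k)_{k\in J}$ gives mass at least $1/2$ to some covered set.

By (12), the set $S_k=\{s<\tau_k:|g(s)|<q(\tau_k)\}$ has measure at most $\delta\tau_k$. Hence
$$f=\sum_{k\in J}\frac{\pi_k}{\delta\tau_k}\chi_{S_k}\in B_{L^1}.$$
Take $u,v$ as in (2) for $f,g$. If $v(\tau_k)<q(\tau_k)$, then the set in (2) for $t=\tau_k$ lies in $S_k$, and so $u(\tau_k)\ge\pi_k/(\delta\tau_k)$. The total mass of such $k$ is therefore at most
$$\delta\sum_k\tau_ku(\tau_k)\le4\delta\|u\|_1\le\tfrac12.$$
This proves the claim.

By von Neumann's minimax theorem, there is a probability vector $(\alpha_G)$ on the finitely many covered sets such that $\sum_{G\ni k}\alpha_G\ge1/2$ for every $k\in J$. Let $F$ be $p$-convex with constant $\Gamma$. The decreasing function $V=(\sum_G\alpha_Gv_G^p)^{1/p}$ satisfies $\|V\|_F\le\Gamma C$, and $V(\tau_k)\ge2^{-1/p}q(\tau_k)$ for $k\in J$. This gives the required bound $2^{1/p}\Gamma C$. ∎

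## 6. Proof of Theorem 4

The spaces are regular, so (a)–(d) are equivalent. If they hold, apply (7) with $\rho=\sqrt{ab}$ to $h=\chi_{(0,t]}$. We obtain $1\le C\phi_{E\odot F}(t)u(t)v(t)$ with $u\in B_E^\downarrow$ and $v\in B_F^\downarrow$. By (5), this gives (3).

For the converse, we first show that for each $\eta>0$ and $f\in B_E$ there is a decreasing $u$ with
$$\|u\|_E\le C_\eta,\qquad\|\chi_{\{|f|>u(t)\}}\|_E\le\eta\phi_E(t)\quad(t\in I).\tag{13}$$

If $E=L^\infty(w)$, take $u=1/(\eta\phi_E)$. The first inequality holds because $w\le\phi_E$ a.e., by (6) applied to $1/w$. The second holds because $\chi_{\{|f|>u(t)\}}\le|f|/u(t)$.

Now let $E=L_\Phi(\nu)$, where $\nu=w\,dt$, and put $W(t)=\nu(0,t)$. Choose $K\ge1$ with $\Phi(a/\eta)\le K\Phi(a)$ for all $a$. Since $W(t)\Phi(1/\phi_E(t))=1$,
$$\nu(\Omega)\le W(t)/K\quad\Longrightarrow\quad\|\chi_\Omega\|_E\le\eta\phi_E(t).\tag{14}$$
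Let $u(t)=f_\nu^*(W(t)/K)$, where $f^*_\nu$ is the rearrangement with respect to $\nu$. Then $\nu\{|f|>u(t)\}\le W(t)/K$. A change of variables gives $\int\Phi(u)\,d\nu\le K$, so $\|u\|_E\le K^{1/p}$. This proves (13). The same holds for $F$.

Next, suppose that $\Omega_0\cup\Omega_1=(0,t)$ up to a null set, with $\|\chi_{\Omega_0}\|_E\le\eta\phi_E(t)$ and $\|\chi_{\Omega_1}\|_F\le\eta\phi_F(t)$. Writing $\chi=\chi_{(0,t)}$, we have $\eta\chi\le(\chi_{\Omega_0}+\eta\chi)(\chi_{\Omega_1}+\eta\chi)$. Hence
$$\phi_{E\odot F}(t)\le4\kappa^2\eta\,\phi_E(t)\phi_F(t).$$
If (3) holds, we can fix $\eta$ so small that no such covering exists for any $t$. Take $u,v$ from (13). Then the sets $\{|f|>u(t)\}$ and $\{|g|>v(t)\}$ do not cover almost all of $(0,t)$, which is (2).

It remains to treat (4). Denote the integral in (4) by $\omega(t)$. Assume (3), fix $\eta$ as above, and choose $K$ so that (14) holds in both spaces. If $\omega(t)\le1/K$, then splitting $(0,t)$ according to which term attains the minimum produces a forbidden covering. So (3) implies (4).

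Conversely, assume (4), and choose $K$ with $2/K<\inf\omega$. Construct $u,v$ by weighted rearrangement as above, with this $K$. The integrand in (4) has integral at most $2/K$ over $(0,t)\cap(\{|f|>u(t)\}\cup\{|g|>v(t)\})$. So the rest of $(0,t)$ has positive measure, which is (2). ∎

## 7. Proof of Theorem 5

For decreasing $x$ put
$$\mathcal N(x)=\sup_{u\in B_E^\downarrow}\|xu\|_F.$$

**Lemma 7.** *If $E,F$ are admissible, then $\|x\|_{M(E^{(*)},F^{(*)})}\approx\mathcal N(x^*)$. Consequently, (M) is equivalent to*
$$\|x\|_{M(E,F)}\le C\mathcal N(x)\qquad\text{for all decreasing }x.\tag{15}$$

*Proof.* The inequality $(xy)^*\le D_2(x^*y^*)$ gives $\|x\|_{M(E^{(*)},F^{(*)})}\le A\mathcal N(x^*)$.

Conversely, suppose that $x^*$ is finite, and let $u\in B_E^\downarrow$. For each $\Delta_k\subset I$ choose a set $G_k$ of measure $2^k$ on which $|x|\ge\frac12x^*(2^k)$. Put $y=\sup_ku(2^k)\chi_{G_k}$.

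The set $\{y>u(t)\}$ lies in $\bigcup_{2^k<t}G_k$, which has measure at most $2t$. So $y^*\le D_2u$. For $t\in\Delta_k$ we have
$$x^*(t)u(t)\le x^*(2^k)u(2^k)\le2(xy)^*(t/2).$$
Hence $\mathcal N(x^*)\le2A^2\|x\|_{M(E^{(*)},F^{(*)})}$. If $x^*$ is not finite, applying this to $\min(|x|,n)$ shows that both sides are infinite.

The last assertion follows because $\mathcal N(x)\le\|x\|_{M(E,F)}$. ∎

**Proof of (i).** Put $Z=E\odot F'$. Since $F=F''$, we have $\|x\|_{M(E,F)}=\|x\|_{Z'}$. By (D) and Lemma 7, it suffices to prove $\int xh\lesssim\mathcal N(x)$ for decreasing $x$ and $h\in B_Z^\downarrow$. Write $h=2fg$ with $0\le f\in B_E$ and $0\le g\in B_{F'}$.

If $(E,F')$ is aligned, the argument in (8) gives $h\le2uv$ with $u\in CB_E^\downarrow$ and $v\in CB_{F'}^\downarrow$. So $\int xh\le2\|xu\|_F\|v\|_{F'}\le2C^2\mathcal N(x)$.

If instead $Q_\lambda$ is bounded on $E$, let $u=Q_\lambda f$ and $S=\{f\le u\}$. The set $S\cap(0,t)$ contains $\{s<t:f(s)\le u(t)\}$, so it has measure at least $(1-\lambda)t$. The level sets of $xh$ are intervals starting at $0$. Integrating over them gives
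$$(1-\lambda)\int_I xh\le\int_Sxh\le2\int_I xug\le2\|xu\|_F\le2\|Q_\lambda\|\,\mathcal N(x).$$
This proves (M) in both cases.

Conversely, suppose that (M) holds and $F'$ has (D). For decreasing $x$,
$$\|x\|_{Z'}\lesssim\sup_{u\in B_E^\downarrow}\|xu\|_{F''}\lesssim\sup_{u\in B_E^\downarrow,\ v\in B_{F'}^\downarrow}\int_I xuv.$$
Since $uv\in B_Z^\downarrow$, the space $Z$ has (D).

**Proof of (ii).** The space $G=M(E,F)$ inherits the Fatou property and $p$-convexity from $F$. It contains a strictly positive function because $F=E\odot G$.

Since $(D_2x)u\le D_2(xu)$ for decreasing $x,u$, we have $\mathcal N(D_2x)\le A\mathcal N(x)$. Hence $G$ is admissible whenever (M) holds and $G^{(*)}\neq\{0\}$.

If both identities hold, then $G^{(*)}\ne\{0\}$, so $G$ is admissible, and $(E\odot G)^{(*)}=E^{(*)}\odot G^{(*)}$. Theorem 1 shows that $(E,G)$ is aligned.

Conversely, let $(E,G)$ be aligned. In particular, $G^{(*)}\ne\{0\}$. As in (8), every $h\in B_F^\downarrow$ satisfies $h\le Cuv$ for some $u\in B_E^\downarrow$ and $v\in B_G^\downarrow$.

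Let $x$ be decreasing with $\mathcal N(x)\le1$. Starting from $u_0=e_E$, choose $u_{n+1}\in B_E^\downarrow$ and $v_{n+1}\in B_G^\downarrow$ such that $xu_n\le Cu_{n+1}v_{n+1}$. Then $x^Ne_E\le C^Nu_Nv_1\cdots v_N$. By (5) and the arithmetic–geometric mean inequality,
$$x\,(e_E\phi_E)^{1/N}\le C(v_1\cdots v_N)^{1/N}\le C\Big(\frac1N\sum_{n=1}^Nv_n^p\Big)^{1/p}.$$
The right side has quasi-norm at most $C\Gamma$ in $G$, and the left side increases to $x$ as $N\to\infty$. The Fatou property gives $\|x\|_G\le C\Gamma$, which is (15). So (M) holds and $G$ is admissible. Theorem 1 now yields
$$F^{(*)}=E^{(*)}\odot G^{(*)}=E^{(*)}\odot M(E^{(*)},F^{(*)}).\qquad∎$$

**Remark.** In (i), property (D) for $E\odot F'$ does not suffice by itself. On $(0,1)$ take
$$w=1+\sum_{k\ge1}2^{k/2}\chi_{(2^{-k},\,2^{-k}+2^{-3k/2})},\qquad E=L^2(w),\quad F=L^1(w).$$
Then $\phi_E(t)\approx t^{1/4}$ and $\phi_F(t)\approx t$, so both spaces are admissible (see [7, 8]). Also $E\odot F'=M(E,F)=L^2$. But (5) gives $\mathcal N(\chi_{(0,t)})\lesssim t^{3/4}$, whereas $\|\chi_{(0,t)}\|_2=t^{1/2}$. So (M) fails.
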